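\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Groups generated by elements of small breadth]{The nilpotency
  class of $p$-groups \\ generated by elements of small breadth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite $p$-groups, breadth, nilpotency class, lower central
  series, graded Lie rings}

\subjclass[2020]{Primary 20D15; Secondary 17B30, 17B70, 20E45, 20F14}

\begin{abstract}
  Let $G$ be a finite $p$-group generated by elements that have at
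  most $p^b$ conjugates each, where $b \ge 1$.  Vaughan-Lee and
  Wiegold showed in 1974 that the nilpotency class of $G$ is at most
  quadratic in~$b$.  We prove that it is at most $Cb$, for an absolute
  constant~$C$.  This is the correct order of magnitude for every
  prime, and it follows that the largest derived length of such a
  group is $\log_2 b + O(1)$.  Corresponding linear bounds hold for
  the lower central series of arbitrary groups and of Lie algebras
  over arbitrary fields.
\end{abstract}

\maketitle

%%%%%

\section{Introduction}

Let $p$ be a prime.  This paper is about the extent to which the
conjugacy classes of a generating set control the lower central series
of a finite $p$-group.

\smallskip

Let $G$ be a finite $p$-group.  The \emph{breadth} of an element
$x \in G$ is $\log_p \lvert G : C_G(x) \rvert$, and the breadth $b(G)$
of the group is the largest breadth of one of its elements.
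Leedham-Green, Neumann and Wiegold~\cite{LNW69} proved that the
nilpotency class of $G$ satisfies
\begin{equation} \label{equ:LNW}
  \operatorname{cl}(G) \le \tfrac{p}{p-1} \, b(G) + 1,
\end{equation}
and Cartwright~\cite{Ca87} improved the coefficient for $p=2$.  The
class-breadth conjecture, $\operatorname{cl}(G) \le b(G)+1$, turned
out to fail for $2$-groups; see \cite{FNP81,ENO06}, and \cite{Sk26}
for recent work on odd primes.

Suppose now that we only know that $G$ is \emph{generated} by elements
of breadth at most~$b$.  This property passes to direct powers, so it
places no bound on $b(G)$, and \eqref{equ:LNW} is of no help.
Nevertheless, Vaughan-Lee and Wiegold~\cite{VW74} showed that
$\operatorname{cl}(G) \le b^2+1$.  Mann~\cite{Ma01} refined their
estimate, but his bound is again quadratic; see \cite{Ma99,Ma06} for
related problems and results.  The standard examples, on the other
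hand, have class linear in~$b$.  This leaves the problem of whether a
linear bound such as \eqref{equ:LNW} survives when only the generators
are constrained.  To our knowledge no subquadratic bound has been
published.  We solve the problem affirmatively.

\begin{theorem} \label{thm:main} There is an absolute constant $C$
  such that, for every prime $p$ and every $b \in \N$, every finite
  $p$-group generated by elements of breadth at most $b$ has
  nilpotency class at most~$Cb$.
\end{theorem}

In particular, in an arbitrary finite $p$-group the elements of
breadth at most $b$ generate a subgroup of class at most~$Cb$.
Comparison with unitriangular groups gives the following consequence.

\begin{corollary} \label{cor:extremal} Let $c_p(b)$ and $d_p(b)$ be
  the largest nilpotency class and the largest derived length of a
  finite $p$-group generated by elements of breadth at most
  $b \in \N$.  Then
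  \[
    b+1 \le c_p(b) \le Cb \quad \text{and} \quad \log_2 (b+2) \le
    d_p(b) \le \log_2 b + \log_2 (2C).
  \]
\end{corollary}

Our proof gives $C = 2^{41033}$, and we have made no attempt to reduce
this value.  We do not determine the best constant;
Example~\ref{ex:dihedral} shows that it is at least~$2$.

\smallskip

Theorem~\ref{thm:main} is deduced from a statement about a single long
commutator.  Let $L = \bigoplus_{t \in \N} L_t$ be a graded Lie ring.
For $x \in L_1$ we record the degrees in which $x$ acts non-trivially:
\[
  D(x) = \{ t \in \N \mid [L_t,x] \ne 0 \}.
\]
For the Lie ring of a group, this set lists the two-step centralisers
that do not contain~$x$.  Counting these is the device behind
\eqref{equ:LNW} in~\cite{LNW69}.

\begin{theorem} \label{thm:Lie} Let $L = \bigoplus_{t \in \N} L_t$ be
  a graded Lie ring, and let $b \in \N$.  Suppose that
  $x_1, \ldots, x_c \in L_1$ satisfy
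  \[
    [x_1, \ldots, x_c] \ne 0 \qquad \text{and} \qquad \lvert D(x_a)
    \rvert \le b \quad \text{for $1 \le a \le c$.}
  \]
  Then $c \le Cb$, where $C = 2^{41033}$.
\end{theorem}

No finiteness assumption is involved here, and so the theorem applies
well beyond finite $p$-groups.

\begin{corollary} \label{cor:general} Let $b, k \in \N$ with $k > Cb$.
  \begin{enumerate}
  \item Let $G$ be a group generated by elements $x$ for which
    $\lvert G : C_G(x) \rvert$ is a product of at most $b$ primes, not
    necessarily distinct.  Then $\gamma_k(G) = \gamma_{k+1}(G)$.
  \item Let $\mathfrak{g}$ be a Lie algebra over a field, generated by
    elements $x$ with $\dim\, [\mathfrak{g},x] \le b$.  Then
    $\gamma_k(\mathfrak{g}) = \gamma_{k+1}(\mathfrak{g})$.
  \end{enumerate}
\end{corollary}

We outline the proof of Theorem~\ref{thm:Lie}.  If $c$ is much larger
than $b$, then every set $D(x_a)$ is sparse near $a$, when viewed at a
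sufficiently coarse scale.  At scale $1$ it is not, because it
contains $a-1$.  We show that sparseness at one scale allows us to
rewrite a long stretch of the commutator, starting in the middle and
working outwards, with good control over where most entries end up.
The starting point can be chosen so that most of these entries land in
places where they are sparse at half the previous scale.  Some entries
are lost in the process, but many more are gained.  Hence the scale
can be halved any number of times without deterioration of the
constants, and we reach a contradiction.

\medskip

\noindent \textit{Notation.}  We write $\N = \{1,2,\ldots\}$, and
$(i,j] = \{i+1, \ldots, j\}$ for integers $i \le j$.  Commutators are
left-normed unless stated otherwise, and $\gamma_k$ denotes the $k$th
term of the lower central series.  In a Lie ring, juxtaposition stands
for the adjoint action on the right:
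$g\, q_1 \cdots q_h = [g,q_1,\ldots,q_h]$.

\medskip

\noindent \textit{Organisation.}  Section~\ref{sec:rearranging}
contains the algebraic part of the argument, a procedure for
rearranging long commutators.  In Section~\ref{sec:scales} we run the
induction on scales and prove Theorem~\ref{thm:Lie}.
Section~\ref{sec:groups} derives Theorem~\ref{thm:main} and the
corollaries, and ends with an example.

%%%%%

\section{Rearranging long commutators} \label{sec:rearranging}

In this section and the next we work in the setting of
Theorem~\ref{thm:Lie}.  Since the entries of the commutator will be
permuted many times, we index them by a set $\Omega$ of $c$
\emph{letters}.  The elements $x_z \in L_1$, $z \in \Omega$, need not
be distinct.  For $z \in \Omega$, $a \in \Z$ and real $r \ge 0$ we put
\[
  D_z = D(x_z) \qquad \text{and} \qquad d_z(a,r) = \lvert \{ t \in D_z
  \mid \lvert t-a \rvert \le r \} \rvert.
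\]

A \emph{word} is a finite, possibly empty, sequence of distinct
letters.  In set-theoretic expressions a word stands for its set of
letters, and an \emph{ordering} of $S \subseteq \Omega$ is a word whose
set of letters is~$S$.  For a word $\xi = s_1 \cdots s_n$ and
$g \in L$ we write $g\,\xi = [g,x_{s_1},\ldots,x_{s_n}]$ and, if
$n \ge 1$, also $[\xi] = [x_{s_1},\ldots,x_{s_n}]$.  An
\emph{arrangement} is an ordering $w$ of $\Omega$ with $[w] \ne 0$.
By hypothesis, arrangements exist.

A \emph{commutator on} a non-empty set $S \subseteq \Omega$ is a Lie
product, with any order and any bracketing, in which each $x_z$,
$z \in S$, is used exactly once.  By the Jacobi identity, its adjoint
action is an integral linear combination of the actions of orderings
of~$S$.

\smallskip

The first lemma says that, if a positive proportion of the letters in
a word are marked, then some marked letter can be brought within a
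bounded number of brackets from the outside.  The quantity $\nu_t$ in
the proof plays the role of the order of vanishing in the theory of
transitive Lie algebras; compare~\cite{GS64}.

\begin{lemma} \label{lem:extract} Let $f \colon L \to L$ be additive,
  let $g \in L$, and let $\xi$ be an ordering of a non-empty set
  $S \subseteq \Omega$ such that $f(g\,\xi) \ne 0$.  Let $M \in \N$ and
  $A \subseteq S$ with $M \lvert A \rvert \ge \lvert S \rvert$.  Then
  \[
    f(g\,\eta\, e) \ne 0 \qquad \text{for some} \quad e =
    [x_z,q_1,\ldots,q_h] \quad \text{with $z \in A$ and $0 \le h < M$,}
  \]
  where $q_1, \ldots, q_h$ are commutators on pairwise disjoint
  subsets of $S \smallsetminus \{z\}$ and $\eta$ is an ordering of the
  letters of $S$ that are not used in~$e$.
\end{lemma}

\begin{proof}
  Assume that all such values $f(g\,\eta\,e)$ vanish.  Write
  $\xi = s_1 \cdots s_n$ and $g_t = g\, s_1 \cdots s_t$.  For
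  $0 \le t \le n$ let $\nu_t$ be the least $h \ge 0$ such that
  $f(g_t\, q_1 \cdots q_h) \ne 0$ for some commutators
  $q_1,\ldots,q_h$ on sets that partition $\{s_{t+1},\ldots,s_n\}$.
  Then $\nu_n = 0$, $\nu_0 \ge 1$, and $\nu_{t-1} \le \nu_t + 1$ for
  $1 \le t \le n$.

  Suppose that $z = s_t \in A$, and choose $q_1,\ldots,q_h$ as above
  with $h = \nu_t$.  The Leibniz rule gives
  \[
    g_t\, q_1 \cdots q_h = \sum_{P \subseteq \{1,\ldots,h\}} \Big[
    g_{t-1} \prod_{k \notin P} q_k, \; x_z \prod_{k \in P} q_k \Big],
  \]
  with the products taken in increasing order.  By assumption, $f$
  annihilates every summand with $\lvert P \rvert < M$.  Hence it is
  non-zero on a summand with $\lvert P \rvert \ge M$.  That summand
  arises by applying $h - \lvert P \rvert + 1$ commutators to
  $g_{t-1}$, so $\nu_{t-1} \le \nu_t + 1 - M$.  Adding up over all $t$
  we obtain $\nu_0 \le n - M \lvert A \rvert \le 0$, a contradiction.
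\end{proof}

For the rest of this section we fix an arrangement
$w = z_1 \cdots z_c$.  For $1 \le i < j \le c$, the \emph{window with
  ends $i,j$} is the set $J = \{z_{i+1},\ldots,z_j\}$.  With it we
associate the element $v = [z_1 \cdots z_i] \in L_i$ and the additive
map $\varphi \colon g \mapsto g\, z_{j+1} \cdots z_c$.  A non-empty
word $y \subseteq J$ is \emph{viable} in $J$ if
\[
  \varphi(v\, \alpha\, [y]\, \alpha') \ne 0
\]
for some words $\alpha,\alpha'$ such that $\alpha\alpha'$ is an
ordering of $J \smallsetminus y$.  We use three simple facts.
\begin{enumerate}
\item[(V1)] The one-letter word $z_{i+1}$ is viable in~$J$.
\item[(V2)] A word that is viable in $J$ is viable in every window
  containing~$J$.
\item[(V3)] Every viable word is a prefix of some arrangement.
\end{enumerate}
The first two are immediate.  For the third, write
$v\,\alpha\,[y] = -[[y],v\,\alpha]$ and expand the action of the
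commutator $v\,\alpha$ into words.

Let $u \subseteq J$ be a non-empty word.  We call a non-empty set
$S \subseteq J \smallsetminus u$ \emph{saturated over $u$} in $J$ if
$u\xi$ is viable for some ordering $\xi$ of $S$, whereas $u\xi z$ is
not viable for any ordering $\xi$ of $S$ and any
$z \in J \smallsetminus (u \cup S)$.

\begin{lemma} \label{lem:stuck} Let $J$ be the window with ends $i,j$.
  \begin{enumerate}
  \item A viable word of maximal length omits fewer than $2b$ letters
    of~$J$.
  \item Let $S$ be saturated over $u$ in $J$, and let
    $N \ge \lvert J \smallsetminus u \rvert$.  Let $M \in \N$ and
    $A \subseteq S$ with $M \lvert A \rvert \ge \lvert S \rvert$.
    Then there exists $z \in A$ such that
    \[
      \lvert J \smallsetminus (u \cup S) \rvert \le 2^M \big( d_z(i,N)
      + d_z(j,N) \big).
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  In case (1) let $y$ be the given word.  In case (2) let $y = u\xi$
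  be viable, with $\xi$ an ordering of~$S$.  Let
  $\omega_1 \cdots \omega_\ell$ be an ordering of $J \smallsetminus y$
  that witnesses the viability of~$y$.  For $0 \le a \le \ell$ put
  \[
    v_a = v\, \omega_1 \cdots \omega_a \in L_{i+a} \qquad \text{and}
    \qquad f_a(g) = \varphi(v_a\, g\, \omega_{a+1} \cdots \omega_\ell).
  \]
  If $y'$ is a word with the same letters as $y$, then
  \begin{equation} \label{equ:slide}
    f_{a-1}([y']) - f_a([y']) = \varphi(v_{a-1}\, [y'\omega_a]\,
    \omega_{a+1} \cdots \omega_\ell) \qquad \text{for
      $1 \le a \le \ell$,}
  \end{equation}
  and this vanishes unless $y'\omega_a$ is viable.  In particular,
  $f_0([y]) = \ldots = f_\ell([y]) \ne 0$.

  (1) Let $z$ be the last letter of~$y$.  Then $[y]$ is either $x_z$
  or the bracket of a homogeneous element with~$x_z$.  So
  $v_a\,[y] \ne 0$ implies that $D_z$ contains $i+a$ or
  $i+a+\lvert y \rvert -1$.  As this holds for $0 \le a \le \ell$, we
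  get $\ell + 1 \le 2b$.

  (2) Apply Lemma~\ref{lem:extract} to $f_0$ and $[u]$.  We obtain
  $z \in A$, an element $e = [x_z,q_1,\ldots,q_h]$ with $h < M$, and a
  word $\eta$ such that $g = [u]\,\eta\,e$ satisfies $f_0(g) \ne 0$.
  The element $g$ is an integral linear combination of elements
  $[u\xi']$, with $\xi'$ running over the orderings of~$S$.  Since $S$
  is saturated, \eqref{equ:slide} shows that $f_a(g) = f_0(g) \ne 0$
  for all~$a$.  Now
  \[
    v_a\, g = v_a\, [u\eta]\, e - v_a\, e\, [u\eta].
  \]
  Writing $n \le \lvert S \rvert$ for the degree of $e$, we conclude
  that, for each $a$, the element $e$ acts non-trivially on $L_{i+a}$
  or on $L_{j-\ell+a-n}$.

  The action of $e$ is a signed sum of $2^h$ products of the actions
  of $x_z, q_1, \ldots, q_h$.  Hence there is a set
  $\Delta \subseteq \{0,\ldots,n-1\}$ with
  $\lvert \Delta \rvert \le 2^h$ such that $t + \Delta$ meets $D_z$
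  whenever $[L_t,e] \ne 0$.  Thus, for each $a \in \{0,\ldots,\ell\}$,
  the set $D_z$ meets $i+a+\Delta$ or $j-\ell+a-n+\Delta$.  Because
  $\ell + n \le N$, these two sets lie within distance $N$ of $i$ and
  of $j$, respectively.  Counting gives
  $\ell + 1 \le 2^h (d_z(i,N) + d_z(j,N))$.
\end{proof}

From now on we fix the constants
\[
  E = 2^{11}, \qquad M = 20E = 40960, \qquad \delta = 2^{-M-3}/E.
\]
The next proposition is the main tool.  It says that, when a window is
enlarged by blocks that contain enough sparse letters, the blocks can
be collected into a commutator in nearly the order in which they
arrive.

\begin{proposition} \label{pro:transfer} Let
  $J_0 \subseteq J_1 \subseteq \ldots \subseteq J_s$ be windows, where
  $J_n$ has ends $i_n, j_n$.  For $1 \le n \le s$ put
  $B_n = J_n \smallsetminus J_{n-1}$ and $r_n = \lvert B_n \rvert$,
  and let $r_0 \in \N$.  Suppose that
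  \begin{enumerate}
  \item $2b \le \delta r_0$ and $2r_0 \le \lvert J_0 \rvert$,
  \item $r_n/2 \le r_{n+1} \le 2r_n$ for $0 \le n < s$,
  \item for $1 \le n \le s$ there is a set $A_n \subseteq B_n$ with
    $\lvert A_n \rvert \ge r_n/E$ such that
    \begin{equation} \label{equ:marked}
      d_z(i_n,12r_n) + d_z(j_n,12r_n) \le \delta r_n \qquad \text{for
        all $z \in A_n$.}
    \end{equation}
  \end{enumerate}
  Then there is an arrangement $w'$ such that, for $1 \le n < s$, all
  but at most $r_n/(4E)$ letters of $B_n$ occupy positions in $w'$ that
  are within distance $5r_n$ of~$\lvert J_n \rvert$.
\end{proposition}

\begin{proof}
  We define a set $A_0$ satisfying \eqref{equ:marked} for $n=0$ and,
  for $0 \le n \le s$, non-empty words $u_n, \xi_n$ such that
  $u_n\xi_n$ is viable in $J_n$ and the following hold:
  \begin{enumerate}
  \item[(a)] $\lvert J_n \smallsetminus u_n\xi_n \rvert \le r_n/(4E)$
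    and $\lvert J_n \smallsetminus u_n \rvert \le 2r_n$;
  \item[(b)] $\xi_n$ contains at least $r_n/(2E)$ letters of $A_n$;
  \item[(c)] if $n \ge 1$, then $u_n$ has $u_{n-1}$ as a prefix and
    contains all letters of~$\xi_{n-1}$.
  \end{enumerate}

  To begin, take a viable word of maximal length in~$J_0$.  By
  Lemma~\ref{lem:stuck}(1) it omits fewer than
  $2b \le \delta r_0 \le r_0/(4E)$ letters, so its length
  exceeds~$r_0$.  Write it as $u_0\xi_0$ with
  $\lvert \xi_0 \rvert = r_0$, and let $A_0$ be the set of letters
  of~$\xi_0$.  Then \eqref{equ:marked} holds for $n=0$, because its
  left-hand side is at most~$2b$.  Conditions (a) and (b) are clear.

  \smallskip

  Suppose that $u_n$ and $\xi_n$ have been found, with $n < s$.  We
  work in the window $J = J_{n+1}$ and put $r = r_{n+1}$.  Note that
  \[
    \lvert J \smallsetminus u_n \rvert \le 2r_n + r \le 5r.
  \]
  Call the letters in $A = A_n \cup A_{n+1}$ \emph{marked}.  The ends
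  of $J_n$ are within distance $r$ of the corresponding ends of $J$,
  and $6r \le 12r_n$.  So \eqref{equ:marked} implies
  \[
    d_z(i_{n+1},5r) + d_z(j_{n+1},5r) \le 2\delta r \qquad \text{for
      all $z \in A$.}
  \]
  Call a set $S$ of letters \emph{rich} if
  $M \lvert S \cap A \rvert \ge \lvert S \rvert$, and \emph{poor} if
  $M \lvert S \cap A \rvert \le \lvert S \rvert$.  Since
  $2^{M+1}\delta = 1/(4E)$, Lemma~\ref{lem:stuck}(2) yields:
  \begin{itemize}
  \item[($*$)] if $u$ has $u_n$ as a prefix, and if $S$ is rich and
    saturated over $u$, then
    $\lvert J \smallsetminus (u \cup S) \rvert \le r/(4E)$.
  \end{itemize}

  Choose $S$ maximal, with respect to inclusion, among the sets with
  $\xi_n \subseteq S \subseteq J \smallsetminus u_n$ such that
  $S \smallsetminus \xi_n$ is poor and $u_n\xi$ is viable for some
  ordering $\xi$ of~$S$.  By (V2), the set of letters of $\xi_n$ is
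  one such set.  By (b), the set $S$ contains at least $r/(4E) = 5r/M$
  marked letters, so it is rich.  On the other hand, the letters of
  $A_{n+1}$ in $S$ belong to the poor set $S \smallsetminus \xi_n$,
  and there are at most $5r/M = r/(4E)$ of them.  Therefore
  \begin{equation} \label{equ:remaining}
    \lvert A_{n+1} \smallsetminus (u_n \cup S) \rvert \ge 3r/(4E),
  \end{equation}
  and ($*$) shows that $S$ is not saturated over~$u_n$.

  Consequently there are an ordering $\xi$ of $S$ and a non-empty word
  $\eta$ such that $u_n\xi\eta$ is viable.  Fix such a $\xi$, take
  $\eta$ as long as possible, and put
  \[
    u_{n+1} = u_n\xi \qquad \text{and} \qquad \xi_{n+1} = \eta.
  \]
  By the choice of $\eta$, its set of letters is saturated
  over~$u_{n+1}$.  This set is not poor, for otherwise $S \cup \eta$
  would contradict the maximality of~$S$.  So it is rich, and a second
  application of ($*$) gives
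  $\lvert J \smallsetminus u_{n+1}\xi_{n+1} \rvert \le r/(4E)$.
  Together with \eqref{equ:remaining} this proves~(b).  Condition (c)
  holds by construction, and it implies
  \[
    \lvert J \smallsetminus u_{n+1} \rvert \le r + \lvert J_n
    \smallsetminus u_n\xi_n \rvert \le r + r_n/(4E) \le 2r.
  \]
  This proves (a) and completes the construction.

  \smallskip

  By (V3) there is an arrangement $w'$ that begins with $u_s\xi_s$.  By
  (c), every $u_n$ is a prefix of~$w'$.  Let $1 \le n < s$.  By (a)
  and (c), all but at most $r_n/(4E)$ letters of $B_n$ occur in
  $u_{n+1}$, and none of them occurs in $u_{n-1} \subseteq J_{n-1}$.
  Their positions in $w'$ thus lie in
  $(\lvert u_{n-1} \rvert, \lvert u_{n+1} \rvert]$.  It remains to
  note that
  \[
    \lvert u_{n-1} \rvert \ge \lvert J_{n-1} \rvert - 2r_{n-1} \ge
    \lvert J_n \rvert - 5r_n \quad \text{and} \quad \lvert u_{n+1}
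    \rvert \le \lvert J_{n+1} \rvert \le \lvert J_n \rvert + 2r_n.
    \qedhere
  \]
\end{proof}

%%%%%

\section{Sparse letters and induction on scales} \label{sec:scales}

We keep the notation of Section~\ref{sec:rearranging} and put
\[
  K = E/4 = 2^9, \qquad \varepsilon = \delta/32, \qquad \varepsilon' =
  \varepsilon/(32K) = 2^{-M-33}, \qquad \beta = 6b/\varepsilon'.
\]
Let $z \in \Omega$, $a \in \Z$ and $\sigma \in \N$.  We say that
\begin{itemize}
\item $z$ is \emph{$\sigma$-sparse at $a$} if
  $d_z(a,r) \le \varepsilon r$ for all $r \ge \sigma$,
\item $z$ is \emph{clear at $a$} if $d_z(a,r) \le \varepsilon' r$ for
  all $r \ge 1$.
\end{itemize}

We need two elementary lemmas.  The first is a case of the
Hardy--Littlewood maximal inequality~\cite{HL30}, and the second is a
decomposition of Whitney type.  Both rest on the following covering
property: a finite family of intervals has a subfamily with the same
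union that covers no point more than twice.  Indeed, any minimal
subfamily with the same union will do.

\begin{lemma} \label{lem:maximal} Each letter is clear at all but at
  most $\beta$ integers.
\end{lemma}

\begin{proof}
  If $z$ is not clear at $a$, then $a$ is the centre of an interval of
  radius $r \ge 1$ that contains more than $\varepsilon' r$ elements
  of~$D_z$.  This forces $r < b/\varepsilon'$, so there are only
  finitely many such~$a$.  An interval of radius $r \ge 1$ contains at
  most $3r$ integers.  By the covering property, the union of these
  intervals contains at most
  $2 \cdot 3 \lvert D_z \rvert / \varepsilon' \le \beta$ integers.
\end{proof}

\begin{lemma} \label{lem:blocks} Let $m,\lambda,T \in \N$ with
  $6 \le m \le \lambda$ and $T \ge 16\lambda$, and let
  $X \subseteq (0,T]$ with $\lvert X \rvert \le \lambda$.  Then there
  are integers $0 = t_0 < t_1 < \ldots < t_s \le T$, with $s \ge 2$,
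  such that the blocks $(t_{n-1},t_n]$ and their sizes
  $r_n = t_n - t_{n-1}$ have the following properties:
  \begin{enumerate}
  \item $2\lambda \le r_1 \le 8\lambda$, all $r_n$ are at least $m$,
    and $r_n/2 \le r_{n+1} \le 2r_n$ for $1 \le n < s$;
  \item fewer than half of the elements of each block lie in $X$;
  \item all but at most $120\lambda$ elements of $(0,T]$ lie in blocks
    with $n < s$ and $r_n = m$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $X' = X \cup (-\lambda,0]$, so that
  $\lvert X' \rvert \le 2\lambda$.  Call a non-empty finite interval
  $H$ of integers \emph{heavy} if at least half of its elements lie
  in~$X'$.  There are finitely many heavy intervals, each of size at
  most $4\lambda$, and $(-\lambda,0]$ is one of them.  For $t \in \Z$
  define
  \[
    R(t) = \max \Big\{ m, \; \max_{H \text{ heavy}} \big( 2\lvert H
    \rvert - \tfrac13 \dist(t,H) \big) \Big\}.
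  \]
  Then $m \le R(t) \le 8\lambda$, $R(0) \ge 2\lambda$, and
  $\lvert R(t) - R(t') \rvert \le \lvert t-t' \rvert/3$.  Starting from
  $t_0 = 0$, put $r_n = \lceil R(t_{n-1}) \rceil$ and
  $t_n = t_{n-1} + r_n$, and let $s$ be maximal with $t_s \le T$.
  Clearly $s \ge 2$.  From
  $\tfrac23 r_n - 1 < r_{n+1} < \tfrac43 r_n + 1$ and $r_n \ge 6$ we
  obtain~(1).  If $(t_{n-1},t_n]$ were heavy, we would have
  $r_n \ge R(t_{n-1}) \ge 2r_n - \tfrac13$, which is absurd.  This
  proves~(2).

  Suppose that $r_n > m$.  Then
  $R(t_{n-1}) = 2\lvert H \rvert - \tfrac13 \dist(t_{n-1},H)$ for some
  heavy~$H$.  Every element of $(t_{n-1},t_n]$ has distance at most
  $6 \lvert H \rvert - 3R(t_{n-1}) + r_n \le 6 \lvert H \rvert$
  from~$H$.  The integers within distance $6\lvert H \rvert$ of $H$
  form an interval $H^*$ with
  $\lvert H^* \rvert = 13 \lvert H \rvert \le 26 \lvert H^* \cap X'
  \rvert$.  By the covering property, the union of all the $H^*$ has
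  at most $52 \lvert X' \rvert \le 104\lambda$ elements.  As
  $T - t_{s-1} < r_s + r_{s+1} \le 16\lambda$, we obtain~(3).
\end{proof}

Let $C = 2^{M+73} = 2^{41033}$.  For the remainder of the section we
assume, aiming for a contradiction, that $c > Cb$.  We put
$\lambda = \lfloor c/(8K) \rfloor$.  Since $Cb \ge 2^{10}K^3\beta$, we
have
\begin{equation} \label{equ:lambda}
  8K\lambda \le c \le 16K\lambda \qquad \text{and} \qquad \lambda \ge
  64K^2\beta.
\end{equation}
For $\sigma \in \N$ consider the following statement.
\begin{itemize}
\item[$\mathrm{H}(\sigma)$:] There are an arrangement
  $z_1 \cdots z_c$ and a set $I$ of $\lambda$ consecutive integers
  between $2$ and $c/2$ such that $z_a$ is $\sigma$-sparse at $a$ for
  at least $\lambda/2$ of the positions $a \in I$.
\end{itemize}

\begin{proposition} \label{pro:halving} Let $\sigma \in \N$ with
  $\sigma \le b/\varepsilon$.  Then $\mathrm{H}(2\sigma)$ implies
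  $\mathrm{H}(\sigma)$.
\end{proposition}

\begin{proof}
  Let $w = z_1 \cdots z_c$ and $I = (i_0-\lambda,i_0]$ be as in
  $\mathrm{H}(2\sigma)$.  Call $a \in I$ \emph{good} if $z_a$ is
  $2\sigma$-sparse at~$a$.

  \smallskip

  \noindent \emph{Step 1: a schedule for enlarging a window.}
  A \emph{left move} lowers the left end of a window by~$1$, and a
  \emph{right move} raises its right end by~$1$.  We run through
  $a = i_0, i_0-1, \ldots, i_0-\lambda+1$.  For each $a$ we make one
  left move, and if $a$ is good we follow it by $K-1$ right moves.
  The $K$ moves belonging to a good $a$ form a \emph{batch}.  We
  number all moves by $1, \ldots, T$, and note that
  \[
    256\lambda = K\lambda/2 \le T \le K\lambda.
  \]
  Let $l(t)$ be the number of left moves among the first $t$ moves.

  For a parameter $k \in (K\lambda,2K\lambda]$ we apply this schedule
  to the window with ends $i_0, i_0+k$.  After $t$ moves the window
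  has $k+t$ letters, and its ends are
  \[
    i(t) = i_0 - l(t) \qquad \text{and} \qquad j(t,k) = i_0 + k + t -
    l(t).
  \]
  This makes sense, because $i(t) \ge 1$ and
  $j(t,k) \le c/2 + 3K\lambda \le c$.  Let $z(t,k)$ be the letter
  added by move~$t$.  It is $z_{i(t)+1}$ for a left move and
  $z_{j(t,k)}$ for a right move.

  \smallskip

  \noindent \emph{Step 2: the choice of $k$.}
  Call a pair $(t,k)$ \emph{exceptional} if $z(t,k)$ is not clear at
  $k+t$, or if $t$ is a left move and $z(t,k)$ is not clear at
  $j(t,k)$.

  For a left move $t$ the letter $z(t,k)$ does not depend on~$k$.  By
  Lemma~\ref{lem:maximal}, the left moves therefore account for at
  most $2\beta\lambda$ exceptional pairs.  An exceptional pair $(t,k)$
  with $t$ a right move gives integers $a = j(t,k)$ and $a' = k+t$
  such that $z_a$ is not clear at~$a'$.  There are at most $c\beta$
  such pairs $(a,a')$.  Each of them determines $l(t) = i_0 + a' - a$.
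  This leaves fewer than $K$ possibilities for the right move $t$, and
  $t$ then determines~$k$.  Altogether there are at most
  $2\beta\lambda + cK\beta \le 2cK\beta$ exceptional pairs.

  By averaging and \eqref{equ:lambda}, we can fix a value of $k$ for
  which $(t,k)$ is exceptional for at most
  $2c\beta/\lambda \le 32K\beta$ moves~$t$.  We call these moves
  exceptional and drop $k$ from the notation $j(t,k)$ and $z(t,k)$.
  Let $X \subseteq (0,T]$ consist of the moves that lie in no batch,
  together with all moves of those batches that contain an exceptional
  move.  Then $X$ contains every exceptional move, and
  \[
    \lvert X \rvert \le \lambda/2 + 32K^2\beta \le \lambda.
  \]

  \smallskip

  \noindent \emph{Step 3: the new arrangement.}
  Put $m = 4K\sigma$, and observe that
  $6m \le 24Kb/\varepsilon \le \beta \le \lambda$.  Let
  $t_0, \ldots, t_s$ and $r_1,\ldots,r_s$ be given by
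  Lemma~\ref{lem:blocks}, and put $r_0 = r_1$.  Let $J_n$ be the window
  after $t_n$ moves, with ends $i_n = i(t_n)$ and $j_n = j(t_n)$.  We
  check the hypotheses of Proposition~\ref{pro:transfer}.  We have
  $\delta r_0 \ge 2\delta\lambda \ge 2b$ and
  $2r_0 \le 16\lambda \le k = \lvert J_0 \rvert$, which is the first
  hypothesis.  The second follows from Lemma~\ref{lem:blocks}(1).

  For the third, let $1 \le n \le s$.  More than $r_n/2$ moves in the
  block $(t_{n-1},t_n]$ lie outside~$X$.  All of them belong to batches
  disjoint from $X$, and fewer than $K$ of them belong to a batch that
  starts before the block.  Since $r_n \ge 4K$, at least
  \[
    (r_n/2 - K)/K \ge r_n/(4K) = r_n/E
  \]
  batches disjoint from $X$ start in the block.  Let $A_n$ consist of
  the letters $z(t)$, where $t$ is the first move of such a batch.  A
  letter $z = z(t) \in A_n$ is $2\sigma$-sparse at $i(t)+1$ and clear
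  at~$j(t)$.  These two integers are within distance $r_n$ of $i_n$
  and of $j_n$, respectively, and $r_n \ge 2\sigma$.  Hence
  \begin{align*}
    d_z(i_n,12r_n) + d_z(j_n,12r_n)
    & \le d_z(i(t)+1,13r_n) + d_z(j(t),13r_n) \\
    & \le 26\varepsilon r_n \le \delta r_n,
  \end{align*}
  as required.  Let $w'$ be the arrangement that
  Proposition~\ref{pro:transfer} provides.

  \smallskip

  \noindent \emph{Step 4: counting sparse letters in $w'$.}
  From $(0,T]$ we discard
  \begin{itemize}
  \item the at most $\lambda$ moves in $X$,
  \item the at most $120\lambda$ moves that do not lie in a block with
    $n<s$ and $r_n = m$,
  \item the at most $T/(4E) \le \lambda$ moves whose letters are among
    the exceptions permitted by Proposition~\ref{pro:transfer}.
  \end{itemize}
  Let $t$ be one of the remaining moves, lying in the $n$th block, and
  let $a$ be the position of $z = z(t)$ in~$w'$.  As
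  $\lvert J_n \rvert = k + t_n$, we have
  $\lvert a - (k+t) \rvert \le 6m$.  Moreover $z$ is clear at $k+t$.
  So, for all $r \ge \sigma$,
  \[
    d_z(a,r) \le d_z(k+t,r+6m) \le \varepsilon' (r + 24K\sigma) \le
    32K\varepsilon' r = \varepsilon r,
  \]
  that is, $z$ is $\sigma$-sparse at~$a$.

  We have found at least $T - 122\lambda$ letters that are
  $\sigma$-sparse at their positions in~$w'$.  These positions lie in
  the interval $(k-\lambda,k+T+\lambda]$, whose elements are between
  $2$ and $(3K+1)\lambda \le c/2$.  This interval is a union of at
  most $T/\lambda + 3$ sets of $\lambda$ consecutive integers.  Since
  $T \ge 256\lambda$, we have
  \[
    T - 122\lambda \ge (T/\lambda + 3) \cdot \lambda/2.
  \]
  Thus one of these sets contains at least $\lambda/2$ of the
  positions, and $\mathrm{H}(\sigma)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lie}]
  Assume that $c > Cb$, as above, and let $\sigma_0$ be the least
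  power of $2$ with $\sigma_0 \ge b/\varepsilon$.  Every letter is
  $\sigma_0$-sparse at every integer, because
  $\lvert D_z \rvert \le b$.  So $\mathrm{H}(\sigma_0)$ holds, and
  repeated application of Proposition~\ref{pro:halving} yields
  $\mathrm{H}(1)$.

  However, if $z_1 \cdots z_c$ is an arrangement and $a \ge 2$, then
  $[z_1 \cdots z_a] \ne 0$ implies $a-1 \in D_{z_a}$.  Hence
  $d_{z_a}(a,1) \ge 1 > \varepsilon$, and $z_a$ is not $1$-sparse
  at~$a$.  Thus $\mathrm{H}(1)$ is false, a contradiction.
\end{proof}

%%%%%

\section{Consequences for groups and Lie algebras} \label{sec:groups}

It remains to pass from the graded setting to groups and Lie algebras.

\begin{proof}[Proof of Corollary~\ref{cor:general}]
  (1) Let $L = \bigoplus_{t \in \N} L_t$, with
  $L_t = \gamma_t(G)/\gamma_{t+1}(G)$, be the graded Lie ring
  associated with~$G$.  Let $x$ be one of the given generators, with
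  image $\bar x \in L_1$, and put $H = C_G(x)$.  If
  $\gamma_t(G) H = \gamma_{t+1}(G) H$, then every element of $L_t$ is
  represented by an element of $\gamma_t(G) \cap H$, and so
  $[L_t,\bar x] = 0$.  Consequently each $t \in D(\bar x)$ gives a
  proper inclusion in the chain of subgroups
  \[
    G = \gamma_1(G) H \supseteq \gamma_2(G) H \supseteq \ldots
    \supseteq H.
  \]
  As $\lvert G : H \rvert$ is a product of at most $b$ primes, we get
  $\lvert D(\bar x) \rvert \le b$.  The additive group $L_k$ is
  generated by the left-normed commutators of length $k$ in the
  elements~$\bar x$.  For $k > Cb$ these all vanish, by
  Theorem~\ref{thm:Lie}, and so $L_k = 0$.

  (2) The centraliser $\mathfrak{h}$ of a generator $x$ has
  codimension at most~$b$.  The same argument applies to
  $\bigoplus_t \gamma_t(\mathfrak{g})/\gamma_{t+1}(\mathfrak{g})$ and
  the chain of subspaces $\gamma_t(\mathfrak{g}) + \mathfrak{h}$.
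\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $G$ be a finite $p$-group generated by elements of breadth at
  most~$b$.  Corollary~\ref{cor:general}(1) gives
  $\gamma_{Cb+1}(G) = \gamma_{Cb+2}(G)$.  Since $G$ is nilpotent, this
  subgroup is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extremal}]
  The upper bounds follow from Theorem~\ref{thm:main} and the
  inclusions $G^{(d)} \subseteq \gamma_{2^d}(G)$.  For the lower
  bounds put $n = b+2$, and let $G$ be the group of upper
  unitriangular $n \times n$ matrices over~$\F_p$.  It has class $n-1$
  and derived length $\lceil \log_2 n \rceil$, and it is generated by
  the elementary matrices $1 + e_{a,a+1}$, $1 \le a < n$.  For
  $g \in G$, the matrix $g^{-1} e_{a,a+1}\, g$ is the product of the
  $a$th column of $g^{-1}$ and the $(a+1)$st row of~$g$.  So each
  generator has at most $p^{a-1} p^{n-a-1} = p^b$ conjugates.
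\end{proof}

For $p=2$ the lower bound on the class can be nearly doubled, so that
the constant in Theorem~\ref{thm:main} cannot be smaller than~$2$.

\begin{example} \label{ex:dihedral} Let $b \ge 2$, put $n = b-1$, and
  let $V = \Z[\mathrm{i}]/2^n\Z[\mathrm{i}]$, where
  $\mathrm{i}^2 = -1$.  The reflections
  $\rho \colon \alpha \mapsto \bar\alpha$ and
  $\rho' \colon \alpha \mapsto \mathrm{i}\bar\alpha$ of
  $\Z[\mathrm{i}]$ generate a dihedral group $P$ of order~$8$.  The
  $2$-group $G = P \ltimes V$ is generated by $\rho$, $\rho'$ and the
  element $1 \in V$.  The last of these has at most $4$ conjugates.
  The subgroups $[V,\rho]$ and $[V,\rho']$ are cyclic, hence of order
  at most $2^n$, and each reflection has two conjugates in~$P$.  Thus
  all three generators have breadth at most $n+1 = b$.

  The group $P$ contains multiplication by~$\mathrm{i}$.  Hence
  $\gamma_{k+1}(G)$ contains $(\mathrm{i}-1)^k V$, which is non-zero
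  for $k < 2n$.  It follows that $c_2(b) \ge 2b-2$.
\end{example}

%%%%%

\end{document}
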